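\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\asdim}{asdim}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Quasi-flats in spotted disk and sphere graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a handlebody of genus $g\geq 2$ with $m$ marked points on its boundary. For all $g$ and $m$ we determine which euclidean spaces embed quasi-isometrically into the disk graph of $H$ and into the sphere graph of its double. For $m=2$ the disk graph contains $\mathbb{R}^n$ for every $n$, and the sphere graph contains the infinite dimensional $\ell^1$-lattice. For $m=1$ both graphs contain $\mathbb{R}^2$ but not $\mathbb{R}^3$. For $m\geq 3$ the disk graph is hyperbolic and the sphere graph is bounded. The disk graph has finite asymptotic dimension if and only if $m\neq 2$.
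\end{abstract}

\maketitle

\section{Introduction}

Fix a handlebody $H_0$ of genus $g\geq 2$, and let $H$ be obtained from $H_0$ by marking $m\geq 0$ points of its boundary, the \emph{spots}. A properly embedded disk is \emph{essential} if its boundary misses the spots and does not bound a disk in $\partial H_0$ with at most one spot. The isotopy classes of essential disks, relative to the spots, are the vertices of the \emph{disk graph} $\DG_m$. Its edges have length one and join distinct classes with disjoint representatives.

The double of $H_0$ is $M_0=\sharp_g S^1\times S^2$, and the spots become marked points in it. Using spheres which do not bound a ball with at most one spot, one defines in the same way the \emph{sphere graph} $\SG_m$. Doubling disks gives a one-Lipschitz map $\Pi:\DG_m\to\SG_m$.

We study two invariants of these graphs. The \emph{rank} of a metric space $X$ is the supremum of all $n$ such that $\mathbb{R}^n$ embeds quasi-isometrically into $X$. The \emph{asymptotic dimension} $\asdim X$ is the least $n$ such that for each $r>0$ the space is covered by $n+1$ families of uniformly bounded sets, with distinct members of one family more than $r$ apart. The rank is at most the asymptotic dimension. The following is known.

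\begin{theo}\label{known}
\begin{enumerate}
\item $\DG_0$ and $\SG_0$ are hyperbolic \cite{MS13,H16,HM13}, and $\asdim\DG_0<\infty$ \cite{H19,FS22}.
\item $\DG_1$ has rank at least $2$, and so does $\SG_1$ for even $g$ \cite{H21}.
\item $\DG_2$ has rank at least $2$, and at least $3$ for even $g$. For $g\geq 4$ the rank of $\SG_2$ is infinite \cite{H23}.
\end{enumerate}
\end{theo}

Our first main result replaces Hamenst\"adt's bounds $2$ and $3$ in the third part by infinity.

\begin{theo}\label{two}
For all $g\geq 2$ and $n\geq 1$ there is a quasi-isometric embedding $\mathbb{R}^n\to\DG_2$ whose composition with $\Pi$ is also a quasi-isometric embedding. In particular, $\asdim\DG_2=\infty$.
\end{theo}

An early draft of \cite{H21} announced flats of all dimensions in $\DG_2$ for $g\geq 3$, and it suggested that the asymptotic dimension might be finite for $m\neq 2$. The announcement was not retained in \cite{H21} or \cite{H23}.

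The flats in $\SG_2$ are built in \cite{H23}, following Sabalka and Savchuk \cite{SS14}, by pushing a spot along a long word. The essential point is that a letter in the middle of the word can be changed at bounded cost, a feature which is noted there to distinguish spheres from disks. We take from \cite{H23} the idea of pushing the two spots in disjoint subsurfaces. Instead of the two ends of an $I$-bundle we use two pairs of pants which face each other along two diskbusting curves. In words with a bounded number of syllables in these curves, a letter can then be changed at bounded cost in the disk graph as well. Such words suffice to produce flats of all dimensions.

Our second main result shows that two spots are exceptional.

\begin{theo}\label{other}
Let $g\geq 2$.
\begin{enumerate}
\item $\DG_1$ has rank exactly $2$, and $\asdim\DG_1\leq\asdim\DG_0+1$.
\item For $m\geq 3$, the graph $\DG_m$ is hyperbolic, of rank one and of finite asymptotic dimension.
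\end{enumerate}
Thus $\asdim\DG_m<\infty$ if and only if $m\neq 2$.
\end{theo}

It is conjectured in \cite{H21} that for $m\geq 3$ the disk graph is quasi-isometrically embedded in the curve graph of $\partial H$. This would imply hyperbolicity, but it is not the case (Remark \ref{conj}).

For sphere graphs, let $\FF=\pi_1(M_0)$. An element of this free group is \emph{separable} if it lies in a proper free factor. We always equip $\FF$ with the word metric $d_\FF$ for the set of all separable elements. Let $\mathbb{Z}^{\infty}$ be the space of finitely supported integer sequences with the $\ell^1$-metric.

\begin{theo}\label{sphere}
Let $g\geq 2$.
\begin{enumerate}
\item $\SG_1$ has rank exactly $2$, and $\asdim\SG_1\leq\asdim\SG_0+1$.
\item $\SG_2$ is quasi-isometric to $(\FF,d_\FF)$ and contains a quasi-isometrically embedded copy of $\mathbb{Z}^\infty$.
\item For $m\geq 3$, the diameter of $\SG_m$ is at most $6$.
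\end{enumerate}
\end{theo}

So in every genus $g\geq 2$ the ranks are as follows.
\[
\begin{array}{c|cccc}
 & m=0 & m=1 & m=2 & m\geq 3\\ \hline
\DG_m & 1 & 2 & \infty & 1\\
\SG_m & 1 & 2 & \infty & 0
\end{array}
\]
We do not decide whether $\asdim\SG_0$ is finite.

Chu, Domat, Gao, Prasanna and Wright \cite{C25}, building on \cite{BGKM16,BM19}, embed each $\mathbb{Z}^n$ into $(\FF,d_\FF)$. They also construct a Lipschitz projection from free splittings to this space, which gives a version of Lemma \ref{rho} below. Infinite rank of $\SG_2$ for $g=2,3$ can be deduced from their work. The embedding of $\mathbb{Z}^\infty$ adds that the constants can be taken independent of $n$. For one spot, our contribution is the upper bounds. The planes we use are of the kind found in \cite{H21}, and the underlying geometric automorphisms also appear in the discussion of the pointed free splitting complex in \cite{HM26}.

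Section \ref{words} contains the estimates in free groups. Sections \ref{twospots}, \ref{onespot} and \ref{manyspots} treat two spots, one spot and at least three spots, respectively. Paths are concatenated from left to right, and maps between graphs are defined on vertices.

\section{Separable words}\label{words}

In this section we construct flats in $(\FF,d_\FF)$. Write $\|w\|=d_\FF(1,w)$. The metric $d_\FF$ is bi-invariant, so changing one factor of a product by a distance $t$ changes the product by the distance $t$.

Fix a basis $e_1,\dots,e_g$ of $\FF$. The \emph{Whitehead graph} of a cyclically reduced word has the vertices $e_i^{\pm1}$, and an edge from $x$ to $y^{-1}$ for each pair $xy$ of cyclically consecutive letters. We use two theorems of Whitehead (see \cite{St99}).
\begin{enumerate}
\item[(W1)] In any basis, the Whitehead graph of a separable element is disconnected or has a cut vertex.
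\item[(W2)] A non-separable element has, in some basis, a connected Whitehead graph without cut vertex.
\end{enumerate}
Call a reduced word \emph{blocking} if it is not a subword of any cyclically reduced separable word. The inverse of a blocking word is blocking.

\begin{lemma}\label{block}
If $a$ is cyclically reduced and not separable, then $a^k$ is blocking for all large $k$.
\end{lemma}
\begin{proof}
Suppose that $a^k$ is a subword of a cyclically reduced separable word. Then a conjugate $s$ of this word has an axis in the Cayley tree which shares a segment of length at least $k$ with the axis of $a$. Pass to the Cayley tree of a basis given by (W2) for $a$. The two trees are equivariantly quasi-isometric. So if $k$ exceeds a bound independent of $s$, the new axes share a segment longer than twice the new translation length of $a$. The new Whitehead graph of $s$ then contains that of $a$, contradicting (W1).
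\end{proof}

For a set $J$ let $\EE(J)$ be the free group on $J$, with the bi-invariant word metric $\delta$ defined by all conjugates of the generators. By \cite{BGKM16}, for any word $w$ the distance $\delta(1,w)$ is the least number of letters whose deletion turns $w$ into a word representing the identity. Applying this to $v^{-1}w$ shows that positive words $v,w$ differ by $\delta(v,w)$ deletions and insertions of letters.

Let $u_j$ $(j\in J)$ be blocking words such that no word in the list $u_j^{\pm1}$ is a subword of another. Assume that there is $N\geq 1$ such that in any reduced word, the gap between two consecutive letters is straddled by at most $N$ occurrences of words from this list. This is automatic for finite $J$. Define
\[\Theta:\FF\to\EE(J)\]
by reading a reduced word from left to right and writing $j^{\pm1}$ for each occurrence of $u_j^{\pm1}$, overlaps allowed. This is a non-commutative version of the counting quasimorphisms used in \cite{BM19}; compare also \cite{HS16}.

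\begin{lemma}\label{theta}
For all $v,w\in\FF$ we have $\delta(\Theta(vw),\Theta(v)\Theta(w))\leq 3N$. The map $\Theta$ is $5N$-Lipschitz.
\end{lemma}
\begin{proof}
No occurrence contains another one, so the occurrences are ordered in the same way by their first and by their last letters. Hence $\Theta(w^{-1})=\Theta(w)^{-1}$. For the same reason, if the concatenation $vw$ is reduced, then $\Theta(vw)$ arises by inserting at most $N$ letters between $\Theta(v)$ and $\Theta(w)$. In general there are reduced concatenations $v=v'c$, $w=c^{-1}w'$ and $vw=v'w'$, and the first claim follows.

A separable element is a reduced concatenation $s=cs_0c^{-1}$ with $s_0$ cyclically reduced. As $\Theta(s_0)=1$, we get $\delta(1,\Theta(s))\leq 2N$. Thus $\delta(\Theta(w),\Theta(ws))\leq 5N$ for all $w$.
\end{proof}

Let $\EE=\EE(\{\ba,\bb\})$. For $x\in\mathbb{Z}^n$ put $L=\|x\|_1$ and consider the positive word
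\[W_x=\ba^{L+x_1}\bb^{L}\,\ba^{L+x_2}\bb^{L}\cdots\ba^{L+x_n}\bb^{L}.\]

\begin{lemma}\label{edit}
$\|x-x'\|_\infty\leq 5\,\delta(W_x,W_{x'})$ for all $x,x'\in\mathbb{Z}^n$.
\end{lemma}
\begin{proof}
Let $\kappa=\delta(W_x,W_{x'})$ and $s_i=\sum_{j\leq i}(L+x_j)$, and define $L',s_i'$ likewise from $x'$. Counting letters $\bb$ gives $n|L-L'|\leq\kappa$. If $|s_i-s_i'|\leq\kappa$ for all $i$, it follows that $\|x-x'\|_\infty\leq 3\kappa$.

Otherwise we may assume that $s_i'>s_i+\kappa$ for some $i$. Put $t=s_i+iL$. For a positive word $w$, let $\nu(w)$ count the letters $\ba$ in positions at most $t$. Deleting or inserting a letter changes $\nu$ by at most one. Since $\nu(W_x)=s_i$, we have $\nu(W_{x'})\leq s_i+\kappa<s_i'$. So the first $t$ letters of $W_{x'}$ stop before the end of its $i$-th power of $\ba$, and at most $(i-1)L'$ of them equal $\bb$. Therefore $t\leq s_i+\kappa+(i-1)L'$, that is,
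\[L\leq\kappa+(i-1)(L'-L)\leq 2\kappa.\]
Then $L'\leq 3\kappa$ and $\|x-x'\|_\infty\leq L+L'\leq 5\kappa$.
\end{proof}

\begin{proposition}\label{twoletters}
Let $a,b\in\FF$ be non-separable and linearly independent in $H_1(\FF;\mathbb{Q})$. For each $n$ there is a Lipschitz map $\mathbb{Z}^n\to\mathbb{Z}^{2n}$, $x\mapsto(k_1,l_1,\dots,k_n,l_n)$, such that
\[x\mapsto w_x=a^{k_1}b^{l_1}\cdots a^{k_n}b^{l_n}\]
is a quasi-isometric embedding $\mathbb{Z}^n\to\FF$.
\end{proposition}
\begin{proof}
Write $a=a_0^q$ and $b=b_0^{q'}$, where $q,q'\geq 1$ and $a_0,b_0$ are not proper powers. Then $a_0,b_0$ are non-separable. Put $k_i=q'(L+x_i)$ and $l_i=qL$, so that $w_x$ results from substituting $a_0,b_0$ into $W_{qq'x}$. The map $x\mapsto w_x$ is Lipschitz by bi-invariance. Replacing $a_0,b_0$ by conjugates moves $w_x$ a distance bounded independently of $x$. So for the lower bound we may assume that they are cyclically reduced.

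No two of the four elements $a_0^{\pm1},b_0^{\pm1}$ have conjugate positive powers, as one sees in homology. Two periodic bi-infinite words with a sufficiently long common subword agree up to a shift. So for large $K$, the $K$-th power of one of the four elements occurs in no positive power of another. Also, $a_0^K$ occurs exactly $k-K+1$ times in $a_0^k$ for $k\geq K$, and likewise for $b_0$. By Lemma \ref{block} we may assume that $a_0^K,b_0^K$ are blocking.

The map $\Theta:\FF\to\EE$ defined by these two words sends $a_0^k,b_0^k$ to within distance $K$ of $\ba^k,\bb^k$, for all $k\geq 0$. By Lemma \ref{theta}, the distance from $\Theta(w_x)$ to $W_{qq'x}$ is bounded independently of $x$. As $\Theta$ is Lipschitz, Lemma \ref{edit} gives the lower bound.
\end{proof}

\begin{proposition}\label{ellone}
There is a bilipschitz embedding $\mathbb{Z}^\infty\to\FF$.
\end{proposition}
\begin{proof}
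For $j\geq 1$ let $u_j=e_1^3e_2^j\,(e_1^2e_2^2\cdots e_g^2e_1)\,e_2$. Then $\|u_j\|\leq g+4$. The subword in parentheses contributes a cycle through all $2g$ vertices to any Whitehead graph, so $u_j$ is blocking by (W1). The word $u_j$ is positive, contains $e_1^3$ only at its beginning, and ends with $e_2$. It is not a prefix of any other $u_i$. Hence distinct occurrences of the words $u_j^{\pm1}$ never overlap, and Lemma \ref{theta} applies with $N=1$.

For $k\in\mathbb{Z}^\infty$ with non-negative entries put $v_k=u_1^{k_1}u_2^{k_2}\cdots$. The abelianization of $\Theta(v_k)$ is $k$, and therefore
\[\tfrac15\|k-l\|_1\leq d_\FF(v_k,v_l)\leq(g+4)\|k-l\|_1.\]
Splitting each entry into its positive and negative part embeds $\mathbb{Z}^\infty$ isometrically into the non-negative sequences.
\end{proof}

\section{Pushing two spots}\label{twospots}

This section proves Theorem \ref{two} and the second part of Theorem \ref{sphere}. Let $p_1,p_2$ be the spots, fix an embedded arc $\tau$ from $p_1$ to $p_2$, and let $\FF=\pi_1(M_0,p_1)=\pi_1(H_0,p_1)$. The frontier of a regular neighborhood of an arc joining the spots is an essential sphere in $M_0$, or an essential disk in $H$ if the arc lies in $\partial H$. We say that it \emph{encloses} the arc. The graph $\DG_2$ is connected \cite[Remark 2.3]{H23}.

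\begin{lemma}\label{cross}
Let $T$ be the Bass--Serre tree of a sphere which is essential in $M_0$. If $w\in\FF$ moves some vertex of $T$ a distance at most $k$, then $\|w\|\leq 2k+1$. In particular this holds if $w$ is represented by a loop crossing the sphere at most $k$ times.
\end{lemma}
\begin{proof}
Let $A$ be the stabilizer of the vertex. If the sphere separates, then $\FF=A*B$ with both factors non-trivial, and $w$ is a product of at most $k+1$ elements of $A\cup B$. Otherwise $\FF=A*\langle t\rangle$, and $w=a_0t^{\pm1}a_1\cdots t^{\pm1}a_j$ with $a_i\in A$ and $j\leq k$. All these factors are separable since $g\geq 2$.
\end{proof}

\begin{lemma}\label{rho}
There is a $10$-Lipschitz map $\rho:\SG_2\to\FF$ which sends each sphere enclosing an arc homotopic to $w\tau$ to the element $w$.
\end{lemma}
\begin{proof}
For a vertex $\Sigma$, let $R(\Sigma)$ be the set of all $w$ such that $w\tau$ is homotopic in $M_0$, with fixed endpoints, to a path which meets $\Sigma$ transversely and at most once. If $\Sigma$ bounds a ball in $M_0$, then this ball contains both spots and all such paths, so $R(\Sigma)$ is a single point. Otherwise $R(\Sigma)$ has diameter at most $5$ by Lemma \ref{cross}.

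If $\Sigma,\Sigma'$ are disjoint, an embedded path in the dual graph of $\Sigma\cup\Sigma'$ gives a path from $p_1$ to $p_2$ crossing each sphere at most once. Thus $R(\Sigma)\cap R(\Sigma')\neq\emptyset$, and any choice $\rho(\Sigma)\in R(\Sigma)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}(2)]
For $w\in\FF$ let $\Psi(w)$ push $p_1$ along $w^{-1}$ in $M_0-\{p_2\}$. This defines an isometric action of $\FF$ on $\SG_2$. Let $\Sigma$ enclose $\tau$. As $\Psi(w)\tau$ is homotopic to $w\tau$, we have $\rho(\Psi(w)\Sigma)=w$.

Automorphisms of $\FF$ are realized by diffeomorphisms of $(M_0,p_1)$ \cite{L74}. So a separable element $s$ is represented by a loop missing an essential sphere $\Sigma'$ of $M_0$. This sphere misses a short initial segment of $\tau$. After an isotopy which fixes $p_1$ and stretches this segment over $\tau$, we may assume that $\Sigma'$ misses $\tau$. Then $\Sigma'$ is adjacent to $\Sigma$ and fixed by $\Psi(s)$, so $d(\Sigma,\Psi(s)\Sigma)\leq 2$. Together with Lemma \ref{rho} this gives
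\[\tfrac1{10}\|w\|\leq d(\Sigma,\Psi(w)\Sigma)\leq 2\|w\|\qquad(w\in\FF).\]

Any arc from $p_1$ to $p_2$ can be assumed to agree with $\tau$ near $p_2$. It is carried to $\tau$ by pushing $p_1$ along it almost to $p_2$, and then back along $\tau$. So the orbit of $\Sigma$ contains all spheres enclosing an arc. Every sphere is disjoint from a non-separating sphere, which in turn misses an arc joining the spots. The orbit is therefore $2$-dense, and the orbit map is a quasi-isometry. Now apply Proposition \ref{ellone}.
\end{proof}

We turn to disks. A simple closed curve on $\partial H_0$ is \emph{diskbusting} if it cannot be made disjoint from any essential disk of $H_0$. Such a curve represents a non-separable element of $\FF$ \cite{Ly80,St99}.

\begin{lemma}\label{curves}
There are disjoint diskbusting curves $\alpha,\beta\subset\partial H_0$ whose union does not separate $\partial H_0$ and which are linearly independent in $H_1(H_0;\mathbb{Q})$.
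\end{lemma}
\begin{proof}
Take disjoint curves $\alpha_0,\beta_0$ representing two elements of a basis of $\FF$. The mapping classes of $\partial H_0$ which act trivially on $H_1(\partial H_0;\mathbb{Z}/2)$ form a subgroup of finite index. So the orbit of $\alpha_0$ under this subgroup is coarsely dense in the curve graph. By \cite{He01} there are curves arbitrarily far from the set of disk boundaries. Hence for some $\phi$ in the subgroup, $\alpha=\phi(\alpha_0)$ has distance at least $3$ from this set. Then $\alpha$ and $\beta=\phi(\beta_0)$ are diskbusting. They are independent in $H_1(H_0;\mathbb{Z}/2)$, which implies the other two claims.
\end{proof}

Choose disjoint closed annuli $A,B\subset\partial H_0$ with core curves $\alpha,\beta$. Denote their boundary curves by $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$, oriented parallel to the cores. The complement of the open annuli is connected, and an arc joining two different boundary components does not separate it. So it contains disjoint properly embedded arcs $\sigma_1,\sigma_2$, with $\sigma_i$ running from $\alpha_i$ to $\beta_i$. The graphs
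\[\Gamma_i=\alpha_i\cup\sigma_i\cup\beta_i\qquad(i=1,2)\]
are disjoint. We place the spot $p_i$ at the initial point of $\sigma_i$, choose $\tau\subset A$, and let $D$ be the disk enclosing $\tau$.

Identify $\pi_1(\Gamma_i,p_i)$ with $\EE$ by $\ba=\alpha_i$ and $\bb=\sigma_i\beta_i\sigma_i^{-1}$. For $w\in\EE$ let $\Psi_i(w)$ push $p_i$ along $w^{-1}$ in a small neighborhood of $\Gamma_i$. Point pushing maps extend to $H$, so $\Psi_1$ and $\Psi_2$ are isometric actions of $\EE$ on $\DG_2$. They have disjoint supports and hence commute. Therefore
\[\Delta(w)=\Psi_1(w)\Psi_2(w)\]
is an isometric action as well. The next lemma is the key to Theorem \ref{two}.

\begin{lemma}\label{key}
There is $C>0$ with the following property. If $u\in\EE$, if $z\in\{\ba^{\pm1},\bb^{\pm1}\}$, and if $v$ is a product of $k$ powers of $\ba$ and $\bb$, then
\[d(\Psi_1(uv)D,\Psi_1(uzv)D)\leq C(2k+1).\]
\end{lemma}
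\begin{proof}
The map $\Delta(\ba)$ is the end of an isotopy which rotates the annulus $A$ by a full turn, carrying both spots along. It restricts to the identity on $A$ and so fixes $D$.

Similarly, let $h$ be the homeomorphism which slides the spots along $\sigma_1,\sigma_2$ to $\partial B$. Then $\Delta(\bb)=h^{-1}\circ r\circ h$, where $r$ is the end of an isotopy rotating $B$ by a full turn. If $\tau'\subset B$ is an arc from $h(p_1)$ to $h(p_2)$, then $\Delta(\bb)$ fixes the disk $D'$ enclosing $h^{-1}(\tau')$.

Choose $C$ larger than $2d(D,D')$ and than the four numbers $d(D,\Psi_1(z)D)$. Every power of $\Delta(\ba)$ or $\Delta(\bb)$ moves $D$ at most by $C$, so $d(D,\Delta(v)D)\leq Ck$. Since $\Psi_1$ and $\Psi_2$ commute,
\[\Psi_1(uv)^{-1}\Psi_1(uzv)=\Psi_1(v^{-1}zv)=\Delta(v)^{-1}\Psi_1(z)\Delta(v).\]
The right hand side moves $D$ at most by $Ck+C+Ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
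Let $\iota:\EE\to\FF$ be induced by the inclusion $\Gamma_1\subset H_0$. By Lemma \ref{curves}, Proposition \ref{twoletters} applies to $a=\iota(\ba)$ and $b=\iota(\bb)$. With the exponents provided there, define
\[f:\mathbb{Z}^n\to\DG_2,\qquad f(x)=\Psi_1(\ba^{k_1}\bb^{l_1}\cdots\ba^{k_n}\bb^{l_n})D.\]
By Lemma \ref{key}, changing one exponent by one moves this disk at most by $C(4n+1)$. So $f$ is Lipschitz.

The arc $\Psi_1(w)\tau$ is homotopic in $H_0$ to $\iota(w)\tau$. Hence $\rho\circ\Pi\circ f$ is the quasi-isometric embedding $x\mapsto w_x$. As $\rho$ and $\Pi$ are Lipschitz, both $f$ and $\Pi\circ f$ are quasi-isometric embeddings.
\end{proof}

\section{One spot and bundles of trees}\label{onespot}

We now prove the first parts of Theorems \ref{other} and \ref{sphere}, treating disks and spheres together. Either let $X_i=\DG_i$ and $V=\partial H_0$, or let $X_i=\SG_i$ and $V=M_0$. A \emph{wall} is the boundary of an essential disk in the first case and an essential sphere in the second. Let $p$ be the spot and $G=\pi_1(V,p)$. Forgetting $p$ defines a one-Lipschitz map $\Phi:X_1\to X_0$.

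A vertex $u$ of $X_0$ determines the $G$-tree $T_u$ dual to the preimage of the wall in the universal cover of $V$. An edge $uv$ determines in the same way a tree $T_{uv}$, with collapse maps onto $T_u$ and $T_v$. Up to equivariant isomorphism these trees do not depend on the representatives (for spheres see \cite{L74}). They are minimal, all their vertices have valence at least three, and no non-trivial element of $G$ fixes two distinct edges. For curves, the following description is due to Kent, Leininger and Schleimer \cite[Section 7]{KLS09}.

\begin{lemma}\label{fibres}
The fibre $\Phi^{-1}(u)$ spans a copy of $T_u$, on which $G$ acts by point pushing. If $uv$ is an edge of $X_0$, then $x\in T_u$ and $y\in T_v$ are adjacent in $X_1$ if and only if they are the images of one vertex of $T_{uv}$.
\end{lemma}
\begin{proof}
A wall in $V-\{p\}$ in the class $u$ determines a vertex of $T_u$, namely the complementary region containing the base lift of $p$. Every vertex arises, since a point of any region can be dragged to this lift by an isotopy of $V$.

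Suppose that $\Sigma,\Sigma'$ determine the same vertex, and take an isotopy of $V$ carrying $\Sigma$ to $\Sigma'$. The track of $p$ is homotopic with fixed endpoints into $V-\Sigma'$. So we can prolong the isotopy, without moving $\Sigma'$, until $p$ has traced out a contractible loop. The resulting homeomorphism is isotopic to the identity relative to $p$. Thus $\Sigma,\Sigma'$ define the same vertex of $X_1$.

Two disjoint walls in the class $u$ bound a product region, and they are distinct in $X_1$ precisely when this region contains $p$. Such pairs correspond to the edges of $T_u$. Finally, disjoint walls in the classes $u,v$ determine a vertex of $T_{uv}$, and every vertex of $T_{uv}$ arises by dragging as before.
\end{proof}

The use of triples of ends in the next proof follows Mosher \cite{Mo96}.

\begin{lemma}\label{section}
Every edge of $X_1$ which is not contained in a fibre lies in the image of a simplicial section $s:X_0\to X_1$ of $\Phi$.
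\end{lemma}
\begin{proof}
Let $c\in G$ be a filling loop or a non-separable element, respectively. It acts hyperbolically on all trees $T_u$ and $T_{uv}$. If $h\in G$ fixes the attracting end of $c$ in one of them, then $c$ and $hch^{-1}$ agree on a ray and are therefore equal. So in each tree the orbit of this end is identified with $G/Z$, where $Z$ is the centralizer of $c$. These identifications commute with the collapse maps.

Three distinct points of $G/Z$ span a tripod in each tree, and the collapse maps send centers to centers. By Lemma \ref{fibres}, the centers form a simplicial section. By minimality, each half-tree of $T_{uv}$ has an end in $G/Z$. As valences are at least three, every vertex of $T_{uv}$ is the center of such a tripod.
\end{proof}

\begin{lemma}\label{cover}
Let $v$ be a vertex of $X_0$ and let $R,r\geq 1$ be integers. The preimage under $\Phi$ of the ball $B(v,R)$ is covered by two families of sets of diameter at most $6R+10r$, with distinct members of one family more than $r$ apart in $X_1$.
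\end{lemma}
\begin{proof}
Put $\ell=R+r$ and let $Y$ be the subgraph spanned by $\Phi^{-1}(B(v,\ell))$. For each $u\in B(v,\ell)$ fix a geodesic from $u$ to $v$. For $x\in T_u$, let $\theta(x)\subset T_v$ be the set of endpoints of all lifts of this geodesic which start at $x$. These points are within distance $\ell$ of $x$ in $Y$.

We claim that $\theta$ maps each connected subgraph of $Y$ onto the vertex set of a subtree. Let $uu'$ be an edge of $X_0$ and let $K\subset T_u$ be a non-empty subtree. By Lemma \ref{fibres}, the vertices of $T_{u'}$ adjacent to $K$ are obtained by pulling $K$ back to $T_{uu'}$ and collapsing. So they form a non-empty subtree. By induction $\theta(K)$ is a non-empty subtree, and in particular $Y$ is connected. It now suffices to check that $\theta(x)\cup\theta(y)$ is a subtree for each edge $xy$ of $Y$. We have just seen this for edges in a fibre. Any other edge lies in a section $s$, and then $s(v)\in\theta(x)\cap\theta(y)$. This proves the claim.

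Fix $o\in Y$ and let $h=d_Y(o,\cdot)$. Suppose that $x,y$ are joined by a path in $Y$ on which $h\geq t$. Together with geodesics from $o$ to $x$ and to $y$, this path forms a triangle. The images of its three sides under $\theta$ are pairwise intersecting subtrees, so they have a common vertex. Thus there are three points, one on each side, at mutual distances at most $2\ell$ in $Y$. The two points on the geodesics satisfy $h\geq t-2\ell$, and hence
\begin{equation}\label{bottle}
d_Y(x,y)\leq h(x)+h(y)-2t+6\ell.
\end{equation}

Let $A_j$ be the set of points of $\Phi^{-1}(B(v,R))$ with $jr\leq h<(j+1)r$. Divide $A_j$ into the classes of points which can be joined by chains in $A_j$ with steps of length at most $r$ in $X_1$. A geodesic of $X_1$ of length at most $r$ starting in $A_j$ stays in $Y$, and $h\geq(j-1)r$ along it. By (\ref{bottle}), each class has diameter at most $4r+6\ell$. Such a geodesic cannot end in $A_i$ if $|i-j|\geq 2$. So sorting the classes by the parity of $j$ gives the two families.
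\end{proof}

\begin{proposition}\label{upper}
$\asdim X_1\leq\asdim X_0+1$, and $X_1$ has rank at most $2$.
\end{proposition}
\begin{proof}
Bell and Dranishnikov \cite{BD06} show the following. If $X\to X'$ is a Lipschitz map from a geodesic space, and if for each $R$ the preimages of $R$-balls have asymptotic dimension at most $k$ uniformly, then $\asdim X\leq\asdim X'+k$. By Lemma \ref{cover} this applies to $\Phi$ with $k=1$.

Suppose that $f:\mathbb{R}^3\to X_1$ is a $(K,K)$-quasi-isometric embedding. For $L\in\mathbb{N}$ and $z\in[0,1]^3$ put $f_L(z)=\Phi(f(Lz))$. Rescale $X_0$ by $1/L$ and take the limit along a non-principal ultrafilter $\omega$. We obtain a Lipschitz map from $[0,1]^3$ to an asymptotic cone of $X_0$. This cone is a real tree since $X_0$ is hyperbolic, so the image has covering dimension at most one. By Hurewicz's theorem on maps which lower dimension \cite[Chapter VI]{HW41}, some fibre $Q\subset[0,1]^3$ has dimension at least two.

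Let $\epsilon>0$. Using a finite $\epsilon$-net of $Q$, we see that for $\omega$-almost all $L$ the set $f_L(Q)$ lies in a ball of radius $R=\lceil(K+1)\epsilon L\rceil$. Apply Lemma \ref{cover} with $r=\lceil\epsilon L\rceil$ and pull the cover back by $z\mapsto f(Lz)$. For large such $L$ we get a cover of $Q$ by two families of sets of diameter at most $C\epsilon$, where $C$ only depends on $K$. Distinct members of one family are at least $\epsilon/(2K)$ apart. Small open neighborhoods of these sets cover $Q$ with multiplicity at most two. As $\epsilon$ is arbitrary, $\dim Q\leq 1$, a contradiction.
\end{proof}

The next proposition completes the proof for one spot. For disks, and for spheres in even genus, it is the main result of \cite{H21}.

\begin{proposition}\label{lower}
$\DG_1$ and $\SG_1$ have rank at least $2$.
\end{proposition}
\begin{proof}
Fix a simplicial section $s:\SG_0\to\SG_1$ and a vertex $o$ in its image. We first show that
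\begin{equation}\label{fibrenorm}
\|w\|\leq 14\,d(o,wo)+14\qquad(w\in\FF).
\end{equation}
For $x\in T_u$ let $R(x)$ be the non-empty set of all $w\in\FF$ with $d_{T_u}(w\,s(u),x)\leq 1$. If $x,y\in T_u$ are equal or adjacent, then $R(x)\cup R(y)$ has diameter at most $7$ by Lemma \ref{cross}. Now let $x\in T_u$ and $y\in T_v$ be adjacent, with $u\neq v$. Then $x,y$ come from a vertex $\hat x$ of $T_{uv}$, and $s(u),s(v)$ come from a vertex $\hat s$. Join the images of $\hat s$ and $\hat x$ by an embedded path in the quotient graph. A lift ending at $\hat x$ begins at some $w\hat s$, and $w\in R(x)\cap R(y)$. So any choice of points in the sets $R(x)$ is a $14$-Lipschitz map. Since $w\in R(wo)$, this gives (\ref{fibrenorm}).

Write $H_0$ as the orientable $I$-bundle over a compact surface $F$ with connected boundary, where $F$ is orientable if and only if $g$ is even. The surface $F$ has a pseudo-Anosov mapping class. For odd $g$ one is obtained as in \cite{Kr81}, by pushing the boundary along a filling loop of the capped off surface. Lift it to a homeomorphism $\phi$ of $H_0$ which is the identity near the annulus over $\partial F$. It induces a fully irreducible outer automorphism of $\FF$ \cite{BH92}. So it acts loxodromically on the free factor graph \cite{BF14}, and hence on $\SG_0$ and on $\DG_0$. In particular, these two hyperbolic graphs have rank one.

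Place $p$ on the core curve $\gamma$ of the annulus over $\partial F$, and let $\psi$ push $p$ around $\gamma$. Then $\phi$ and $\psi$ commute. The curve $\gamma$ represents $[e_1,e_2]\cdots[e_{g-1},e_g]$ or $e_1^2\cdots e_g^2$ in a suitable basis, so it is non-separable by (W1). By \cite{BM19}, the norm of the powers of a non-separable element grows linearly. Projecting to $\SG_0$, and using (\ref{fibrenorm}), we find $c,C>0$ such that
\[d(o,\phi^k\psi^lo)\geq\max\{c|k|,\ c|l|-C|k|\}-C.\]
So the orbit maps $\mathbb{Z}^2\to\SG_1$ are quasi-isometric embeddings. As $\Pi$ is equivariant and Lipschitz, so are the orbit maps $\mathbb{Z}^2\to\DG_1$.
\end{proof}

\section{Arcs and three or more spots}\label{manyspots}

In this section $m\geq 3$, and $S$ is the surface $\partial H$ punctured at the spots. An \emph{arc} is an embedded arc which joins two distinct spots and contains no other spot. Let $K\subset\partial H_0$ be an embedded tree containing at least two spots. The boundary of a small regular neighborhood of $K$ bounds an essential disk $D_K$. Nested or disjoint trees give disks at distance at most one.

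\begin{lemma}\label{arcs}
\begin{enumerate}
\item If the arcs $a,b$ have disjoint interiors, then $d(D_a,D_b)\leq 4$.
\item For disjoint disks $D,E$ there are arcs $a,b$, equal or with disjoint interiors, such that $a$ misses $\partial D$ and $b$ misses $\partial E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a,b$ share at most one endpoint, then they are disjoint or $a\cup b$ is a tree, and the distance is at most $2$. Otherwise join a third spot to one of their endpoints by an arc $e$ with interior disjoint from $a\cup b$. Apply the first case to $a,e$ and to $e,b$.

(2) If a component of $S-(\partial D\cup\partial E)$ contains two spots, take $a=b$ in this component. Otherwise there are three components, with one spot each, and one of them is bounded by both curves. Join its spot to the other two spots, by an arc $a$ crossing only $\partial E$ and an arc $b$ crossing only $\partial D$, with disjoint interiors.
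\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}(3)]
The proof of Lemma \ref{arcs}(1) applies to arcs in $M_0$ and the spheres enclosing them. By general position, any two arcs in $M_0$ can be given disjoint interiors. Every sphere has a complementary component with at least two spots, so it misses an arc. Hence the diameter is at most $1+4+1$.
\end{proof}

To prove hyperbolicity we use the unicorn arcs of Hensel, Przytycki and Webb \cite{HPW15}. Related results for graphs invariant under the mapping class group, which $\DG_m$ is not, can be found in \cite{Ko23,V22}.

Fix a complete hyperbolic metric of finite area on $S$, and represent arcs and curves by geodesics. A \emph{unicorn arc} for distinct arcs $a,b$ is an embedded arc $a'\cup b'$, where $a'\subset a$ and $b'\subset b$ begin at two \emph{distinct} spots and end at a common interior point. Let $U(a,b)$ consist of $D_a$, $D_b$ and the disks $D_c$ for all unicorn arcs $c$. For a fixed choice of the two initial spots, the unicorn arcs form a sequence from $a$ to $b$ in which consecutive arcs can be realized with disjoint interiors \cite[Section 3]{HPW15}. By Lemma \ref{arcs}, the $2$-neighborhood of $U(a,b)$ spans a connected subgraph. In particular, $\DG_m$ is connected.

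\begin{lemma}\label{slim}
For any arcs $a,b,e$, the set $U(a,b)$ lies in the $6$-neighborhood of $U(a,e)\cup U(e,b)$.
\end{lemma}
\begin{proof}
We may assume that the three arcs are distinct. Let $c=a'\cup b'$ be a unicorn arc with endpoints $p,q$.

Suppose first that $e$ has an endpoint $r\neq p,q$. Follow $e$ from $r$ until it first meets $c$. If this does not happen in the interior of $e$, then $d(D_c,D_e)\leq 2$. Otherwise $c$ and this initial segment of $e$ form a tripod, which contains a unicorn arc for $a,e$ or for $e,b$. In both cases $D_c$ is within distance $2$ of a disk $D_{c'}\in U(a,e)\cup U(e,b)$, where $r$ is an endpoint of $c'$.

Now suppose that $e$ joins $p$ to $q$. Choose an arc $f\neq a,b$ from a third spot $r$ to $p$, with interior disjoint from $e$. Then $U(e,f)=\{D_e,D_f\}$ has diameter at most $2$. By the first case, $D_c$ is within distance $2$ of a disk $D_{c'}$, say in $U(a,f)$, where $r$ is an endpoint of $c'$. If $c'=f$ we are done. Otherwise one endpoint of $e$ is not an endpoint of $c'$. By the first case again, $D_{c'}$ is within distance $2$ of $U(a,e)\cup U(e,f)$.
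\end{proof}

\begin{proposition}\label{hyp}
$\DG_m$ is hyperbolic and has rank one.
\end{proposition}
\begin{proof}
We use the criterion of \cite{MS13} in the form of \cite[Proposition 3.1]{Bo14}. A connected graph is hyperbolic if any two vertices $x,y$ lie in a connected subgraph $L(x,y)$ such that the following holds. The subgraph $L(x,y)$ lies in a uniform neighborhood of $L(x,z)\cup L(z,y)$ for all $z$, and it has uniformly bounded diameter if $d(x,y)\leq 1$.

For each disk $D$ choose an arc $a_D$ missing $\partial D$. Let $L(D,E)$ be spanned by the $2$-neighborhood of $U(a_D,a_E)$. The first condition follows from Lemma \ref{slim}. If $d(D,E)\leq 1$, choose $a,b$ as in Lemma \ref{arcs}(2). Then $U(a_D,a_E)$ lies in the $12$-neighborhood of
\[U(a_D,a)\cup U(a,b)\cup U(b,a_E).\]
All arcs defining the first set miss $\partial D$, and all arcs defining the last set miss $\partial E$. The middle set is $\{D_a,D_b\}$. This gives the second condition.

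Pushing a spot along a filling loop is pseudo-Anosov \cite{Kr81}. Its orbits are quasi-geodesics in the curve graph \cite{MM99}, hence also in $\DG_m$. So the rank is one.
\end{proof}

It remains to bound the asymptotic dimension. The strategy is the one used in \cite{FS22} for handlebodies without spots. A \emph{hole} is a connected essential subsurface $Y\subset S$, neither an annulus nor a pair of pants, such that every disk boundary has non-empty projection to the curve graph of $Y$. We write $d_Y$ for the distance between such projections \cite{MM00}. The surface $S$ is a hole, and a connected essential subsurface containing a hole is a hole.

\begin{remark}\label{conj}
If $c$ is a non-separating curve which does not bound a disk, then $Y=S-c$ is a hole. Pushing a spot along a loop which fills $Y$ has unbounded orbits in the curve graph of $Y$, and therefore in $\DG_m$. But it fixes $c$. So the inclusion of $\DG_m$ into the curve graph of $S$ is not a quasi-isometric embedding.
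\end{remark}

\begin{lemma}\label{pants}
There are a number $C>0$ and a Lipschitz map $\Lambda$ from the pants graph of $S$ to $\DG_m$ with the following properties.
\begin{enumerate}
\item If $P$ contains the boundary of a disk $D$, then $d(\Lambda(P),D)\leq C$.
\item If $P,P'$ contain a multicurve $Q$ such that no component of $S-Q$ is a hole, then $d(\Lambda(P),\Lambda(P'))\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the graph of arcs, with edges between arcs with disjoint interiors. It is connected by unicorn arcs, the mapping class group of $S$ acts on it, and $a\mapsto D_a$ is $4$-Lipschitz. Call an arc \emph{adapted} to a pants decomposition $P$ if it meets each curve of $P$ at most once. If $Q\subset P$, then any component of $S-Q$ with at least two spots contains an adapted arc, given by an embedded path in the dual graph.

There are finitely many adapted arcs up to Dehn twists about the curves of $P$. These twists commute, and each fixes a vertex of $\mathcal{A}$ because $m\geq 3$. So the group they generate has bounded orbits, and the adapted arcs form a bounded subset of $\mathcal{A}$. Up to the mapping class group there are finitely many pants decompositions and elementary moves. Hence this bound is uniform, and putting $\Lambda(P)=D_a$ for some adapted arc $a$ defines a Lipschitz map. Property (1) holds because some adapted arc misses $\partial D$.

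For (2) we change $P$ into $P'$ in one component of $S-Q$ at a time. So assume that $P,P'$ differ only inside a component $Y$. As $Y$ is not a hole, some disk boundary $\partial D$ has empty projection to $Y$. If $\partial D\subset\partial Y$, then (1) applies. Otherwise $\partial D$ lies in a component $Z\neq Y$ of $S-\partial Y$. If $Z$ contains two spots, then it contains an arc adapted to both $P$ and $P'$, and we are done.

If not, the connected surface $S-\overline{Z}$ contains two spots. Change $P$ inside $Z$ to a pants decomposition $\hat P$ containing $\partial D$. Then $P$ and $\hat P$ have a common adapted arc, so $\Lambda(P)$ is uniformly close to $D$ by (1). The same argument applies to $P'$.
\end{proof}

\begin{lemma}\label{unique}
For each $K$ there is $K'$ with the following property. If $d_Y(\partial D,\partial E)\leq K$ for all holes $Y$, then $d(D,E)\leq K'$.
\end{lemma}
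\begin{proof}
Extend $\partial D$ and $\partial E$ to complete markings and join them by a hierarchy. We use the following facts from \cite[Sections 4--6]{MM00} and \cite[Section 5]{Mi10}.

A hierarchy is a collection of tight geodesics in curve complexes of subsurfaces, their \emph{domains}, with at most one geodesic for each domain. The length of a geodesic agrees, up to a uniform additive error, with the distance between the projections of the markings to its domain. Each domain other than $S$ is a component domain of a simplex on a geodesic with larger domain. The hierarchy has a resolution into a sequence of complete slices. Such a slice selects a simplex on the geodesic in $S$, then a simplex on the geodesic in each resulting component domain other than a pair of pants, and so on. The simplices selected in non-annular domains form a pants decomposition. These decompositions lead from the base of the first marking to the base of the second, and consecutive ones are uniformly close in the pants graph. Each step of the resolution advances along one edge of one geodesic, and only alters selections in subsurfaces of its domain. No edge is used twice.

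Geodesics whose domains are holes have length bounded in terms of $K$. Since domains containing holes are holes, downward induction on complexity also bounds the number of these geodesics. So the number of steps which advance along them is bounded in terms of $K$. Each such step moves the image under $\Lambda$ a bounded distance.

Consider a run of steps containing none of these. During the run, the union $Q$ of the simplices selected in holes does not change. No component of $S-Q$ is a hole, since otherwise the slice would select a simplex in it. By Lemma \ref{pants}(2), the entire run moves the image under $\Lambda$ at most by $C$. Lemma \ref{pants}(1) completes the proof.
\end{proof}

Together with Proposition \ref{hyp}, the following finishes the proof of Theorem \ref{other}.

\begin{proposition}
$\asdim\DG_m<\infty$.
\end{proposition}
\begin{proof}
Two holes $Y,Y'$ cannot be disjoint. Otherwise let $Z$ be the component of $S-\partial Y$ containing $Y'$. One of the connected surfaces $Z$ and $S-\overline{Z}$ contains an arc $a$, and $\partial D_a$ has empty projection to $Y$ or to $Y'$. It follows that distinct holes of the same complexity overlap, that is, the boundary of each has non-empty projection to the other.

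For each of the finitely many complexities $\xi$, let $\mathbf{Y}_\xi$ consist of the curve graphs of the holes of complexity $\xi$, together with a one-point space for each disk. Project each member to the curve graphs by subsurface projection of its boundary, and to the one-point spaces trivially. For a suitable $\theta$, this system satisfies the three axioms of Bestvina, Bromberg and Fujiwara \cite{BBF15}.
\begin{itemize}
\item Projections have diameter at most $\theta$ \cite{MM00}.
\item For three distinct members, at most one of the three projection distances exceeds $\theta$. This is trivial if two of the members are points, and it is Behrstock's inequality \cite{Be06} otherwise.
\item Two members have projection distance greater than $\theta$ in only finitely many others \cite[Lemma 6.2]{MM00}.
\end{itemize}
Thus \cite{BBF15} provides a geodesic space $\mathcal{C}_\xi$ containing all members of $\mathbf{Y}_\xi$. The members have finite asymptotic dimension uniformly \cite{BF08}, and so $\asdim\mathcal{C}_\xi<\infty$ by \cite[Theorem B]{BBF15}.

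Each disk is a point of $\mathcal{C}_\xi$. By the distance formula \cite[Theorem 4.13]{BBF15}, the distance in $\mathcal{C}_\xi$ between disks $D,E$ is bounded above and below by increasing affine functions of sums of the numbers $d_Y(\partial D,\partial E)$. The sums run over those $Y\in\mathbf{Y}_\xi$ for which this number exceeds a large fixed threshold. For disjoint disks these sums are empty. Hence the diagonal map $\DG_m\to\prod_\xi\mathcal{C}_\xi$ is Lipschitz. Conversely, a bound on the distance between the images of $D$ and $E$ bounds $d_Y(\partial D,\partial E)$ for all holes $Y$, and so bounds $d(D,E)$ by Lemma \ref{unique}. The diagonal map is therefore a coarse embedding into a space of finite asymptotic dimension.
\end{proof}

\end{document}
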